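# A short proof for the Betti diagrams of generalized Andrásfai graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asensio, García-Marco and Gimenez proved that the edge ideal of the generalized Andrásfai graph GA$(t,k)$ with its exterior cycle removed has regularity $t+2$, projective dimension $t(k-2)$, and a single nonzero entry, equal to 1, in the last row of its Betti diagram. We give a short proof in which both upper bounds come from one elementary partition lemma. The lemma also bounds every row of the diagram sharply, which lets us prove their conjecture on its exact shape.

## 1. Introduction

Fix integers $t\ge1$ and $k\ge3$, and put $n=t(k-1)+2$. Let $G=\mathrm{GA}(t,k)'$ be the circulant graph on $V=\mathbb Z_n=\{0,\dots,n-1\}$ with neighbourhoods

$$N(x)=\{\,x+1+jt \bmod n\;:\;1\le j\le k-2\,\}.\tag{1}$$

Write $N[x]=N(x)\cup\{x\}$. Let $I$ be the edge ideal of $G$ over an arbitrary field $\mathbb K$, and let $\beta_{i,j}=\beta_{i,j}(I)$. The following is the main result of [1] (Theorems 5.1 and 6.15 there).

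**Theorem A** (Asensio, García-Marco, Gimenez). *We have $\operatorname{reg} I=t+2$ and $\operatorname{pd} I=t(k-2)$. The only nonzero Betti number $\beta_{i,i+j}$ with $j\ge t+2$ is $\beta_{t(k-2),\,n}=1$.*

**Previous work.** The cases $t=1$ and $t=2$ are due to Fernández-Ramos and Gimenez [3, 4]. Recent work on complements of powers of cycles [8, 10] concerns edge ideals of regularity 3, so it overlaps with Theorem A only for $t=1$.

To my knowledge, the only previous proof for general $t$ is that of [1]. It bounds the regularity by an induction on $t$ with four cases. It then finds the projective dimension for $t\le k+1$ by computing the homology of a family of induced subcomplexes. For larger $t$ it uses Alexander duality, an inequality of Bayer, Charalambous and Popescu, a decomposition of links as joins, and a second induction on $t$.

**What is new.** We replace these arguments by Lemma 1 below. It says that a proper vertex subset carrying homology in degree $s-1$ splits into $s$ "chains" of different colours. There are only $t$ colours, which bounds the regularity. A chain has at most $k-1$ vertices, which bounds the projective dimension. The proof treats all $t$ and $k$ at once. Apart from Hochster's formula, it uses only the acyclicity of cones and the link–deletion exact sequence.

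The resulting bounds are sharp in every row, and we obtain a new theorem.

**Theorem B.** *For $i\ge0$, we have $\beta_{i,i+j}\neq0$ if and only if either $(i,j)=(t(k-2),\,t+2)$, or*

$$2\le j\le t+1\quad\text{and}\quad j-2\le i\le (j-1)(k-2)-1.\tag{2}$$

This proves Conjecture 8.2 of [1], which was stated there for $t\ge3$ and proved for $t=3$. The paper [1] also evaluates the linear strand and two other entries of the diagram. Those evaluations are separate from Theorem A, and we neither use nor reprove them.

## 2. Standard tools

For $W\subseteq V$, let $\Delta_W$ be the simplicial complex of independent subsets of $W$, and put

$$h_s(W)=\dim_{\mathbb K}\widetilde H_{s-1}(\Delta_W;\mathbb K).$$

Thus $h_0(\emptyset)=1$ and $h_s(\emptyset)=0$ for $s\ne0$. Call $W$ *acyclic* if $h_s(W)=0$ for all $s$. Hochster's formula ([5]; see [7, Corollary 5.12]) states that, for $i\ge 0$,

$$\beta_{i,i+j}=\sum_{W\subseteq V,\ |W|=i+j}h_{j-1}(W).\tag{3}$$

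We write $W-x$ for $W\setminus\{x\}$ and use two standard facts.

**(F1)** If some vertex of $W$ has no neighbour in $W$, then $W$ is acyclic.

**(F2)** For $x\in W$,
$$h_s(W)\le h_s(W-x)+h_{s-1}(W\setminus N[x]),$$
with equality if $W-x$ or $W\setminus N[x]$ is acyclic.

In (F1), the complex $\Delta_W$ is a cone. For (F2), the augmented chain complex of $\Delta_W$ modulo that of $\Delta_{W-x}$ is the augmented chain complex of $\Delta_{W\setminus N[x]}$, shifted by one. The long exact homology sequence gives both assertions.

## 3. Proof of Theorem A

Let $P=V-0=\{1,\dots,n-1\}$, regarded as a set of integers. Two elements of $P$ differ by at most $t(k-1)$. So by (1), for $a<b$ in $P$,

$$a\text{ and }b\text{ are adjacent}\iff b-a>t\ \text{ and }\ b-a\equiv1\pmod t.\tag{4}$$

The *colour* of such an edge is the residue of its smaller end $a$ modulo $t$.

A *chain of colour $c$* is a set $C=\{x_1<\dots<x_m\}\subseteq P$ in which every gap $x_{r+1}-x_r$ is at least $t$, and at least one consecutive pair $\{x_r,x_{r+1}\}$ is an edge of colour $c$. The gap of that pair exceeds $t$, so $t(m-1)<x_m-x_1\le t(k-1)$. Hence every chain satisfies

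$$2\le |C|\le k-1.\tag{5}$$

**Lemma 1.** *If $W\subseteq P$ and $h_s(W)\ne0$, then there are distinct colours $c_1,\dots,c_s$ and a partition $W=C_1\sqcup\dots\sqcup C_s$ in which each $C_r$ is a chain of colour $c_r$.*

*Proof.* We use induction on $|W|$. If $W=\emptyset$, then $s=0$ and the empty partition works. Otherwise let $u=\min W$ and $v=\max W$. By (F1), both have neighbours in $W$. In particular, $v>u+t$.

*Case 1: $h_{s-1}(W\setminus N[x])\neq0$ for some $x\in\{u,v\}$.* Let $c$ be the residue of $u$ if $x=u$, and the residue of $v-1$ if $x=v$. All edges at $x$ in $W$ have colour $c$. The neighbours of $x$ in $W$ lie on one side of $x$, at distance more than $t$, and are congruent to each other modulo $t$. Thus $W\cap N[x]$ is a chain of colour $c$.

Let $a<b$ be the ends of any edge of colour $c$ in $W$. By (4), $x$ is adjacent to $b$ if $x=u$, and to $a$ if $x=v$. So $W\setminus N[x]$ contains no edge of colour $c$. By induction it splits into $s-1$ chains of distinct colours, none of which is $c$. Together with $W\cap N[x]$, these form the required partition.

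*Case 2: $h_{s-1}(W\setminus N[u])=h_{s-1}(W\setminus N[v])=0$.* By (F2), both $h_s(W-u)$ and $h_s(W-v)$ are nonzero. By induction, each of $W-u$ and $W-v$ splits into $s$ chains of distinct colours.

Let $J=W\cap\{u,\dots,u+t-1\}$. A chain meets $J$ at most once, and $J\subseteq W-v$, so $|J|\le s$. Hence $|J-u|<s$, and one of the $s$ chains partitioning $W-u$ misses $J$. Its least element is at least $u+t$, so adding $u$ to it gives a chain of the same colour. This is the required partition of $W$. ∎

Rotations of $\mathbb Z_n$ are automorphisms of $G$, and every proper subset of $V$ can be rotated into $P$. Since there are $t$ colours, Lemma 1 and (5) give

$$W\subsetneq V,\quad h_s(W)\ne0\quad\Longrightarrow\quad s\le t\quad\text{and}\quad 2s\le|W|\le s(k-1).\tag{6}$$

It remains to treat $W=V$.

**Lemma 2.** *We have $h_{t+1}(V)=1$, and $h_s(V)=0$ for $s\neq t+1$.*

*Proof.* Put $L_0=V$ and $L_{i+1}=L_i\setminus N[i]$ for $0\le i\le t$. By (1),
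$$N(0)\cup\dots\cup N(t)=\{t+1,\dots,n-1\}.$$
So $i\in L_i$ for $0\le i\le t$, and $L_{t+1}=\emptyset$.

We claim that each $L_i-i$ is acyclic. For $i=0$ this follows from (6), because $|V-0|=t(k-1)+1$. For $1\le i\le t$, let $w=i+1+(k-2)t$. By (1),
$$N(w)=\{i,\ i+t,\ \dots,\ i+(k-3)t\}\subseteq\{i\}\cup N(i-1).$$
Since $w>i$ and $w$ is adjacent to none of $0,\dots,i-1$, it lies in $L_i-i$. It has no neighbour there, so (F1) proves the claim.

Now (F2) gives $h_s(L_i)=h_{s-1}(L_{i+1})$ for $0\le i\le t$. Therefore $h_s(V)=h_{s-t-1}(\emptyset)$. ∎

*Proof of Theorem A.* By Lemma 2, the set $V$ contributes to (3) only when $j=t+2$ and $i=n-t-2=t(k-2)$, and there it contributes 1. By (6) with $s=j-1$ and $|W|=i+j$, a proper subset can contribute only at the positions (2). These all have $j<t+2$ and $i<t(k-2)$. ∎

## 4. Proof of Theorem B

We have just proved the "only if" direction and found the entry at $(t(k-2),\,t+2)$. By (3), it remains to find, for each $1\le s\le t$ and each $2s\le m\le s(k-1)$, a set of size $m$ with $h_s\ne0$.

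By (1), the sets $N[1],\dots,N[s]$ are pairwise disjoint subsets of $P$, each of size $k-1$. Let $W_m$ consist of the $m$ smallest elements of their union. We show by induction on $m$ that $h_s(W_m)=1$.

By (4), the set $W_{2s}=\{1,\dots,s\}\cup\{t+2,\dots,t+s+1\}$ induces exactly the $s$ disjoint edges $\{a,a+t+1\}$ with $1\le a\le s$. So $\Delta_{W_{2s}}$ is the boundary of the $s$-dimensional cross-polytope, and $h_s(W_{2s})=1$.

For $m>2s$, let $x=\max W_m$. Then $x=a+1+jt$ with $1\le a\le s$ and $j\ge2$, so $x-t\in W_m$. By (4), every neighbour of $x-t$ in $W_m$ is smaller than $x-t$, and is therefore also adjacent to $x$. Thus $x-t$ lies in $W_m\setminus N[x]$ and has no neighbour there. By (F1) and (F2), $h_s(W_m)=h_s(W_{m-1})=1$. ∎

## 5. Sources of the ideas

No result of [1] is assumed above, but two steps follow that paper. The elimination in Lemma 2 is that of [1, Proposition 5.6], with its first stage replaced by the count (6). The induction step in Section 4 is an instance of Engström's fold lemma [2], used as in [1, Lemma 5.5 and Section 7].

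Colouring the edges was suggested by Woodroofe's bound on regularity in terms of co-chordal covers [11]. Removing one class of such a cover by deleting a closed neighbourhood appears in [9, Lemma 3.1]. The statement of Lemma 1 is in the spirit of Kimura's description of the nonzero Betti numbers of chordal graphs by disjoint bouquets [6]. The new ingredients are the chains and the argument from both ends in Case 2.
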